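\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Rats}{\mathbb{Q}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Comps}{\mathbb{C}}
\newcommand{\Quats}{\mathbb{H}}
\newcommand{\Octs}{\mathbb{O}}
\newcommand{\Alg}{\mathbb{A}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Conditional probability and the classical scalars]{Conditional probability and the classical scalars\\[1.5ex]\footnotesize Axioms for Hilbert space without\\orthonormal sequences, symmetries or topology}
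\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rule for conditioning probabilities determines the scalars of quantum logic. Suppose that each atom of an irreducible complete atomistic ortholattice is the support of a given probability measure, and that these measures are closed under conditioning. If the lattice has infinite rank, then it consists of the closed subspaces of a real, complex or quaternionic Hilbert space, and the measures obey the Born rule. In finite rank at least three, it embeds densely in such a lattice or in the octonion plane. In particular, transition probabilities are automatically symmetric. In place of Sol\`er's theorem, the proof adapts Di~Meglio and Heunen's method of recovering scalars from contractions and limits.
\end{abstract}
\maketitle

\section{Introduction}

Birkhoff and von Neumann~\cite{bvn}, and later Piron~\cite{piron}, showed that simple postulates on the propositions about a physical system make them the closed subspaces of a Hermitian space over an involutive division ring. Quantum theory needs this ring to be $\Reals$, $\Comps$ or $\Quats$, and the postulates do not say that it is. Many other rings occur in finite dimension, and Keller~\cite{keller} found one that occurs in infinite dimension. Sol\`er's theorem~\cite{soler} excludes these rings when the space contains an infinite orthonormal sequence, but that hypothesis concerns vectors rather than propositions or their probabilities.

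Can postulates about probability determine the ring instead? The derivations known to us all add something else. Holland~\cite{holland}, Aerts and Van Steirteghem~\cite{aerts}, and Lindenhovius and Vetterlein~\cite{lv} postulate enough symmetries to produce an orthonormal sequence. Zierler~\cite{zierler} imposes topological conditions. From transition probabilities, Pulmannov\'a~\cite{pulmannova} obtains a space over an unspecified division ring, while Landsman~\cite{landsman} obtains $\Comps$ by assuming that two-level systems are spheres. Alfsen and Shultz~\cite{as} and Araki~\cite{araki} reach Jordan algebras from a convex state space that is spectral or finite dimensional, and they assume that transition probabilities are symmetric. Cassinelli and Lahti~\cite{cl} start from states and filters, reduce Sol\`er's hypothesis in part to assumptions on symmetries, and leave the rest open.

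We answer the question affirmatively, for postulates that are in substance Piron's conditions on a generalised probability~\cite[Chapter~4]{piron}. They say that each atom has a state in which exactly its consequences are certain, and that conditioning one of these states gives another.

The method comes from Di~Meglio and Heunen's characterisation of the category of finite-dimensional Hilbert spaces and contractions~\cite{dh}, where Sol\`er's theorem is also unavailable. They single out the scalars that are squared norms, compare them by means of contractions, and obtain suprema of increasing sequences of them from limits of sequential diagrams. A variant of DeMarr's theorem~\cite{demarr} then identifies the real numbers, and what remains is algebra. In our setting the contractions are filters, the squared norms are probabilities, and the limits are joins of increasing sequences. We realise every probability as a scalar by composing two filters, and we realise suprema of probabilities by joins.

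Probabilities are real from the outset, so DeMarr's theorem is not needed. The difficulty lies elsewhere: nothing in the axioms relates the addition of probabilities to the addition of coordinates. The new observation that overcomes this is that conditioning makes a cross ratio of probabilities invariant under all projectivities. This forces transition probabilities to be symmetric, and then places each line in a real inner-product space. Neither step uses Desargues's theorem, so the exceptional plane over the octonions $\Octs$ is covered as well.

After stating the axioms and theorems in Section~\ref{sec:axioms} and collecting some geometry in Section~\ref{sec:geometry}, we argue in five steps:
\begin{itemize}
\item Section~\ref{sec:symmetry} proves that transition probabilities are symmetric;
\item Section~\ref{sec:scalars} shows that they act as scalars on every line;
\item Section~\ref{sec:algebras} embeds the coordinates in $\Reals$, $\Comps$, $\Quats$ or $\Octs$ and derives the Born rule;
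\item Section~\ref{sec:limits} constructs suprema of probabilities from joins;
\item Section~\ref{sec:final} assembles the two characterisations.
\end{itemize}
Appendix~\ref{sec:appendix} examines the conditioning axiom. It may be replaced by a uniqueness property of states, which yields a converse to Gleason's theorem. It may not be omitted, even if the states are countably additive and the transition probabilities are symmetric.

\section{Axioms}\label{sec:axioms}

An \emph{ortholattice} is a bounded lattice $L$ with an order-reversing involution $a\mapsto a^\perp$ such that $a\wedge a^\perp=0$. We write $a\perp b$ when $a\leq b^\perp$. The atoms of $L$ will be called \emph{points}. The \emph{rank} of $L$ is the largest size of a set of pairwise orthogonal points, and is infinite if there is no finite bound. A \emph{state} is a function $\mu\colon L\to[0,1]$ such that $\mu(1)=1$ and $\mu(a\vee b)=\mu(a)+\mu(b)$ whenever $a\perp b$. Only finite additivity is required.

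A \emph{probabilistic ortholattice} is an ortholattice together with a state $\mu_x$ for each point $x$. An \emph{embedding} of probabilistic ortholattices is an injective ortholattice homomorphism that sends points to points and preserves the numbers $\mu_x(a)$. The \emph{transition probability} from a point $x$ to a point $y$ is
\[
t(x,y)=\mu_x(y),
\]
and $T\subseteq[0,1]$ denotes the set of all transition probabilities.

The closed subspaces of a Hilbert space $H$ over $\Reals$, $\Comps$ or $\Quats$ form a probabilistic ortholattice $\Pi(H)$ under the \emph{Born rule}
\[
\mu_{[\xi]}(a)=\frac{\|P_a\xi\|^2}{\|\xi\|^2},
\]
where $[\xi]$ is the span of $\xi$ and $P_a$ is the orthogonal projection onto $a$. In finite rank it is convenient to use matrices. Let $\Pi_n(\Alg)$ consist of the Hermitian idempotent $n\times n$ matrices over $\Alg$, with $\mu_x(a)=\Re\tr(xa)$. Here $\Alg$ is $\Reals$, $\Comps$ or $\Quats$, or is $\Octs$ with $n=3$. We call $\Pi(H)$ and $\Pi_n(\Alg)$ the \emph{standard models}.

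Our main results are the following.

\begin{theorem}\label{thm:infinite}
A probabilistic ortholattice of infinite rank satisfies Axioms~\ref{ax:complete}--\ref{ax:conditioning} below if and only if it is isomorphic to $\Pi(H)$ for a real, complex or quaternionic Hilbert space~$H$.
\end{theorem}

\begin{theorem}\label{thm:finite}
A probabilistic ortholattice of finite rank $n\geq3$ that satisfies Axioms~\ref{ax:complete}--\ref{ax:conditioning} embeds in some $\Pi_n(\Alg)$ so that its points are dense among the points of $\Pi_n(\Alg)$. It is isomorphic to $\Pi_n(\Alg)$ if and only if every increasing sequence in the ordered set $T$ has a supremum in $T$.
\end{theorem}

\subsection{Lattice axioms}

\begin{axiom}\label{ax:complete}
The lattice is complete, and every element is a join of points.
\end{axiom}

\begin{axiom}\label{ax:irreducible}
The ortholattice is \emph{irreducible}.
\end{axiom}

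That is, it is not a product of two non-trivial ortholattices. This axiom only selects one superselection sector (see Remark~\ref{rem:reducible}). We assume neither orthomodularity nor the covering property, as both will follow.

\subsection{Probability axioms}

\begin{axiom}\label{ax:support}
For every point $x$ and element $a$, we have $\mu_x(a)=1$ if and only if $x\leq a$.
\end{axiom}

Equivalently, $\mu_x(a)=0$ if and only if $x\perp a$.

\begin{axiom}\label{ax:conditioning}
If $\mu_x(a)\neq0$, then there is a point $y$ such that
\[
\mu_y(b)=\frac{\mu_x(b)}{\mu_x(a)}\qquad\text{for all }b\leq a.
\]
\end{axiom}

The right-hand side is the ordinary conditional probability of $b$ given $a$. Nothing is required of propositions that are incompatible with $a$.

The standard models satisfy all four axioms. For Axiom~\ref{ax:conditioning} in $\Pi(H)$ with $x=[\xi]$, take $y=[P_a\xi]$ and use $P_bP_a=P_b$. In $\Pi_3(\Octs)$, take the normalised image of $x$ under the Jordan compression by $a$~\cite[Chapter~5]{as}.

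\begin{example}
Both restrictions in Theorem~\ref{thm:finite} are needed. The subspaces of $\Rats^n$ with the Born rule satisfy the axioms, and have only rational transition probabilities. In rank two, Axiom~\ref{ax:conditioning} holds trivially. For instance, on the ortholattice with four points $x,x^\perp,y,y^\perp$, the numbers $t(x,y)$ and $t(y,x)$ may be chosen independently in $(0,1)$. Non-symmetric transition probabilities were already considered by Mielnik~\cite{mielnik}.
\end{example}

\section{The geometry of filters}\label{sec:geometry}

From here until the appendix, $L$ is a probabilistic ortholattice of rank at least three that satisfies Axioms~\ref{ax:complete}--\ref{ax:conditioning}. This section contains the familiar part of the argument, which leads to projective geometry.

\begin{lemma}\label{lem:filter}
The ortholattice $L$ is orthomodular, and the point $y$ in Axiom~\ref{ax:conditioning} is
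\[
x_a=a\wedge(a^\perp\vee x).
\]
Moreover, $L$ has the \emph{covering property}: $a\vee x$ covers $a$ for every point $x\not\leq a$.
\end{lemma}

\begin{proof}
Suppose that $a\leq b$ and $b\wedge a^\perp=0$. Then $a\perp b^\perp$ and $a\vee b^\perp=1$, so $\mu_x(a)=\mu_x(b)$ for all $x$. By Axioms~\ref{ax:complete} and~\ref{ax:support}, $a=b$. This is orthomodularity.

In Axiom~\ref{ax:conditioning}, taking $b=a$ shows that $y\leq a$. An element below $a$ is orthogonal to $x$ exactly when it is orthogonal to $y$, so $a\wedge x^\perp=a\wedge y^\perp$. Hence $y=a\wedge(a\wedge y^\perp)^\perp=x_a$.

Finally, $c\mapsto c\wedge a^\perp$ is an order isomorphism from $[a,1]$ to $[0,a^\perp]$. If $x\not\leq a$, it sends $a\vee x$ to the point $x_{a^\perp}$.
\end{proof}

We call $x\mapsto x_a$ the \emph{filter} of $a$. It is defined on the points not orthogonal to $a$, and for all points $u\leq a$ it satisfies
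\begin{equation}\label{eq:chain}
t(x,u)=\mu_x(a)\,t(x_a,u),\qquad \mu_x(a)=t(x,x_a).
\end{equation}

We use two classical facts about irreducible complete atomistic orthomodular lattices with the covering property~\cite{mm,piron}.
\begin{enumerate}
\item[(G1)] The points form a projective space whose lines are the joins of two distinct points. Each line has at least three points. The finite-dimensional subspaces are the finite joins of points, and a join of $k$ pairwise orthogonal points has projective dimension $k-1$.
\item[(G2)] If the rank is at least four, there is a right vector space $E$ over an involutive division ring, with an anisotropic Hermitian form, such that the ortholattice is isomorphic to that of the subspaces $M\subseteq E$ with $M=M^{\perp\perp}$~\cite[Section~34]{mm}.
\end{enumerate}

Put $d(x,y)=1-t(x,y)$, which vanishes only when $x=y$. When a line $\ell$ is understood and $y$ lies on it, write $y'$ for the point $\ell\wedge y^\perp$. For $x$ and $y$ on $\ell$,
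\begin{equation}\label{eq:antipode}
d(x,y)=t(x,y'),\qquad d(x,y)+d(x,y')=1.
\end{equation}
In a plane $\pi$, the \emph{polar} of a point $z$ is the line $n=\pi\wedge z^\perp$, and $z$ is the \emph{pole} of $n$. Every point $x\neq z$ of $\pi$ satisfies
\begin{equation}\label{eq:pole}
x_n=(x\vee z)\wedge n,\qquad \mu_x(n)=d(x,z).
\end{equation}
Indeed, $(x\vee z)\wedge n$ is a point below $x_n$, and $\mu_x(n)+\mu_x(z)=\mu_x(\pi)=1$.

Given lines $\ell$ and $m$ in a plane and a point $z$ of that plane on neither, the \emph{perspectivity} from $z$ is the bijection $x\mapsto(x\vee z)\wedge m$ from $\ell$ to $m$. A \emph{projectivity} is a composite of perspectivities. Two elementary facts~\cite[Chapter~1]{coxeter} hold with or without Desargues's theorem.
\begin{enumerate}
\item[(G3)] Any ordered triple of distinct collinear points is carried to any other by a projectivity.
\item[(G4)] For distinct collinear points $a,b,c,e$, some projectivity interchanges $a$ with $b$ and $c$ with $e$.
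\end{enumerate}
For (G4), project from a point $z$ onto a second line through $e$, and let $b_1$ be the image of $b$. Then project from $a$ onto $z\vee c$, and from $b_1$ back onto the first line.

\section{Symmetry of transition probabilities}\label{sec:symmetry}

Symmetry is usually an axiom of its own. Here it is a consequence of conditioning.

\begin{proposition}\label{prop:symmetry}
All points $x$ and $y$ satisfy $t(x,y)=t(y,x)$.
\end{proposition}

The proof rests on computing one probability by conditioning in two different ways.

\begin{lemma}\label{lem:perspectivity}
In a plane, let $z$ be a point not on the line $\ell$, and let $n$ be its polar. For $y$ on $\ell$, let $y'=\ell\wedge y^\perp$ and let $u_y$ be the pole of $y\vee z$. Then $t(y',u_y)\neq0$, and
\[
d(x_n,y_n)=\frac{t(y',u_y)}{d(x,z)}\,d(x,y)
\]
for all $x$ and $y$ on $\ell$.
\end{lemma}

\begin{proof}
Write $u=u_y$. If $u\perp y'$, then $u$ is the pole of $y\vee y'=\ell$, so $\ell=y\vee z$. This is impossible, and so $t(y',u)\neq0$.

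The equation is trivial for $x=y$, so let $x\neq y$. The point $u$ lies on $n$ and is orthogonal to $y_n$. By \eqref{eq:chain}, \eqref{eq:antipode} and \eqref{eq:pole}, conditioning on $n$ gives
\[
t(x,u)=d(x,z)\,t(x_n,u)=d(x,z)\,d(x_n,y_n).
\]
The point $u$ also lies on the polar $k$ of $y$, and $x_k=\ell\wedge k=y'$. Conditioning on $k$ gives $t(x,u)=d(x,y)\,t(y',u)$.
\end{proof}

\begin{lemma}\label{lem:moebius}
For every projectivity $f$, there are functions $\alpha$ and $\beta$ with values in $(0,\infty)$ such that $d(fx,fy)=\alpha(x)\beta(y)\,d(x,y)$ for all $x$ and $y$.
\end{lemma}

\begin{proof}
The bijections with this property are closed under composition and inversion. Let $n$ be the polar of $z$. By \eqref{eq:pole}, the perspectivity $\ell\to m$ from $z$ is the filter $\ell\to n$ followed by the inverse of the filter $m\to n$. Now apply Lemma~\ref{lem:perspectivity}.
\end{proof}

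Projectivities therefore preserve the \emph{cross ratio}
\[
[a,b;c,e]=\frac{d(a,c)\,d(b,e)}{d(a,e)\,d(b,c)}
\]
of four distinct collinear points. Sperner~\cite{sperner} formed projective invariants in a similar way from sign-valued functions of a point and a hyperplane.

\begin{proof}[Proof of Proposition~\ref{prop:symmetry}]
For distinct points, put $s(a,c)=d(a,c)/d(c,a)$. By (G4), we have $[a,b;c,e]=[c,e;a,b]$, which says that
\begin{equation}\label{eq:s}
s(a,c)\,s(b,e)=s(a,e)\,s(b,c).
\end{equation}
We may assume that $x$ and $y$ are neither equal nor orthogonal. Then $x,x',y,y'$ are four distinct points of $x\vee y$, and $s(x,x')=s(y,y')=1$. Substituting $(x,y,x',y')$, $(x,y',x',y)$ and $(x,x',y,y')$ for $(a,b,c,e)$ in \eqref{eq:s} gives
\[
s(x,y')=s(x',y),\qquad s(x,y)=s(x',y'),\qquad s(x,y)s(x',y')=s(x,y')s(x',y).
\]
These four ratios are positive, so they have a common value $\kappa$. By \eqref{eq:antipode},
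\begin{align*}
2&=d(x,y)+d(x,y')+d(x',y)+d(x',y')\\
&=\kappa\bigl(d(y,x)+d(y',x)+d(y,x')+d(y',x')\bigr)=2\kappa.
\end{align*}
Thus $d(x,y)=d(y,x)$.
\end{proof}

\begin{remark}\label{rem:reducible}
Lemma~\ref{lem:filter} does not use Axiom~\ref{ax:irreducible}. Without that axiom, $L$ is a product of irreducible factors~\cite{piron}, each satisfying all four axioms, and points of different factors are orthogonal. Symmetry can therefore fail only within a factor of rank two. In the convex approach~\cite{as,araki}, Axiom~\ref{ax:conditioning} follows from the postulate that filters send pure states to multiples of pure states. The separate symmetry postulate made there constrains only the factors of rank two.
\end{remark}

\section{The ring of real scalars}\label{sec:scalars}

We next place each line in a real vector space, and show that probabilities act on it by scalar multiplication.

A \emph{based line} is a line $\ell$ with a chosen point $\infty$. Its \emph{origin} is $o=\infty'$. Let $X$ be the set of points of $\ell$ other than $\infty$. For $x,y\in X$, define
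\[
\rho(x,y)=\frac{d(x,y)}{d(x,\infty)\,d(\infty,y)},\qquad
B(x,y)=\frac{\rho(x,o)+\rho(y,o)-\rho(x,y)}{2}.
\]
The first formula imitates stereographic projection, and the second is the usual passage from squared distances to inner products~\cite{schoenberg}. Both functions are symmetric by Proposition~\ref{prop:symmetry}.

Extend $B$ bilinearly to the free real vector space on $X$, and let $W$ be the quotient by the radical of $B$. Then $B$ is non-degenerate on $W$, and $o$ becomes $0$. Writing $Q(v)=B(v,v)$, we have $Q(x-y)=\rho(x,y)$. This is strictly positive for $x\neq y$, so we may regard $X$ as a spanning subset of $W$. The \emph{real scalars} are the elements of
\[
F=\{r\in\Reals\mid rX\subseteq X\}.
\]

\begin{proposition}\label{prop:scalars}
The set $F$ does not depend on the based line. It is a dense subring of $\Reals$ that contains $T$. The form $B$ is positive definite, and $X$ is a dense $F$-submodule of $W$.
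\end{proposition}

We prepare for the proof by describing projectivities, orthogonality and filters in terms of $W$.

\begin{lemma}\label{lem:affine}
A projectivity of based lines that preserves base points multiplies $\rho$ by a positive constant, its \emph{ratio}. It extends to an affine bijection of the associated vector spaces, whose linear part multiplies $Q$ by the ratio.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moebius}, such a projectivity $f$ multiplies $\rho$ by $\kappa=1/\bigl(\alpha(\infty)\beta(\infty)\bigr)$. The map $g(x)=f(x)-f(o)$ therefore satisfies $B(gx,gy)=\kappa B(x,y)$. Its image spans the target space, because $f(X)$ spans that space and contains $0$. By non-degeneracy, $\sum r_ix_i=0$ if and only if $\sum r_ig(x_i)=0$. So $g$ extends to a linear bijection.
\end{proof}

By (G3), any two based lines are related by a projectivity that preserves both base point and origin. Its extension is linear. The pair $(W,X)$ is thus independent of the based line up to linear isomorphism, and $F$ is independent of it altogether.

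\begin{lemma}\label{lem:inversion}
Every $x\in X$ satisfies
\[
Q(x)=\frac{t(x,\infty)}{t(x,o)},\qquad t(x,o)=\frac1{1+Q(x)}.
\]
If $x\neq o$, then $x'=-x/Q(x)$.
\end{lemma}

\begin{proof}
The displayed equations follow from \eqref{eq:antipode} and $d(\infty,o)=1$. They give
\[
d(y,x)=\frac{Q(y-x)}{(1+Q(y))(1+Q(x))}
\]
for all $y\in X$. Let $x\neq o$. By symmetry, $t(x',o)=1-t(x,o)$, so $Q(x')=1/Q(x)$. The equation $d(y,x)+d(y,x')=1$ now reads
\[
Q(y-x)+Q(x)\,Q(y-x')=(1+Q(x))(1+Q(y)).
\]
Expanding leaves $B(x+Q(x)x',y)=0$. As $X$ spans $W$, it follows that $x+Q(x)x'=0$.
\end{proof}

The next lemma is where contractions become scalars.

\begin{lemma}\label{lem:loop}
If $c\in T$ and $0<c<1$, then $cX=X$.
\end{lemma}

\begin{proof}
We are free to choose the based line. Write $c=t(\infty,w)$, and let $o$ be the pole of $n=\infty\vee w$ in some plane. Base the line $\ell=o\vee\infty$ at $\infty$ and the line $m=o\vee w$ at $w$. Both have origin $o$. Their poles lie on $n$, and, as $c\neq0$, neither pole lies on the other line. By \eqref{eq:pole}, the filters
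\[
f\colon\ell\to m,\quad x\mapsto x_m,\qquad\text{and}\qquad g\colon m\to\ell,\quad y\mapsto y_\ell,
\]
are perspectivities that preserve origins and base points. They extend to linear maps by Lemma~\ref{lem:affine}.

Let $x\in X$ with $x\neq o$. Then $x_n=\infty$, so $t(x,w)=c\,t(x,\infty)$. Hence
\[
Q(fx)=\frac{t(x_m,w)}{t(x_m,o)}=\frac{t(x,w)}{t(x,o)}=c\,Q(x).
\]
The point of $m$ orthogonal to $fx$ is therefore $y=-fx/(cQ(x))$. By \eqref{eq:chain}, $y\perp x_m$ implies $y\perp x$, which implies $y_\ell\perp x$. So $gy=x'=-x/Q(x)$, and linearity gives $gfx=cx$. As $gf$ permutes $X$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalars}]
Lemma~\ref{lem:loop} shows that $T\subseteq F$. Lines have at least three points, so some $c\in T$ lies in $(0,1)$. Then $1-c\in T$ too, and $cX=X=(1-c)X$.

Given $y\in X$, use (G3) to choose a projectivity of $\ell$ that fixes $\infty$ and sends $o$ to $y$. Conjugating multiplication by $c^{\pm1}$ with its affine extension shows that
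\[
y+c^{\pm1}(x-y)\in X\qquad\text{for all }x\in X.
\]
The positive exponent gives $X+X=cX+(1-c)X\subseteq X$. The negative exponent, with $x=0$, gives $-X=-(1-c)c^{-1}X\subseteq X$. So $X$ is an additive group and $F$ is a ring. This ring contains all powers of $c$, and so is dense in $\Reals$.

Every element of $W$ is a finite real combination of elements of $X$. Approximating the coefficients from $F$ shows that $Q\geq0$ on $W$. By non-degeneracy and the Cauchy--Schwarz inequality, $B$ is positive definite. The same approximation shows that $X$ is dense.
\end{proof}

\begin{corollary}\label{cor:dense}
If $x$ lies on a line $\ell$, then the numbers $t(x,y)$ with $y$ on $\ell$ are dense in $[0,1]$.
\end{corollary}

\begin{proof}
Base $\ell$ at $x'$. Then $t(x,y)=1/(1+Q(y))$, and $X$ is dense in $W\neq0$.
\end{proof}

\section{Recovering the classical algebras}\label{sec:algebras}

We now compare the addition of $W$ with the operations that geometry defines on a line, using Hall's coordinates~\cite{hall}.

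Fix pairwise orthogonal points $e_0,e_1,e_2$, and a point $e$ of their plane on no side of the triangle that they form. Base $\ell=e_0\vee e_1$ at $e_1$, so that $e_0=0$ in $X$. Call $e_1\vee e_2$ the \emph{line at infinity}, and call the other points of the plane \emph{affine}. The first coordinate of an affine point $p$ is $(p\vee e_2)\wedge\ell$. Its second coordinate is the first coordinate of $(p\vee e_1)\wedge(e_0\vee e)$. This identifies the affine points with $X\times X$, and we define $1\in X$ by $e=(1,1)$.

Let $V_x=x\vee e_2$ be the vertical line over $x$, based at $e_2$. For $m\in X$, let $z_m$ be the point at infinity of the line through $(0,0)$ and $(1,m)$. Every line not through $e_2$ joins some $z_m$ to some $(0,b)$. We write its equation as $y=\Theta(m,x,b)$.

\begin{proposition}\label{prop:algebra}
The product $mx=\Theta(m,x,0)$ extends bilinearly to $W$. With the norm $|x|=\sqrt{Q(x)/Q(1)}$, it makes $W$ isometrically isomorphic to an algebra $\Alg\in\{\Reals,\Comps,\Quats,\Octs\}$. The set $X$ is a dense subring of $\Alg$, and
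\[
\Theta(m,x,b)=mx+b.
\]
If $T=[0,1]$, then $X=\Alg$.
\end{proposition}

One more property of perspectivities is needed.

\begin{lemma}\label{lem:ratio}
Let two distinct lines be based at their common point $\infty$. The ratio of the perspectivity between them from $z$ depends only on the line $z\vee\infty$.
\end{lemma}

\begin{proof}
Let $o_1$ and $o_2$ be the origins of the lines. Let $n$ be the polar of $z$, based at $\infty_n$, and let $u$ be the pole of $z\vee\infty$. By Lemma~\ref{lem:perspectivity} and the formula for $\kappa$ in Lemma~\ref{lem:affine}, the filter from the $i$th line to $n$ has ratio $d(\infty,z)/t(o_i,u)$. The perspectivity from the first line to the second thus has ratio $t(o_2,u)/t(o_1,u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
For each $x$, the map $y\mapsto(x,y)$ is the restriction of a projectivity $j_x\colon\ell\to V_x$ that preserves base points. Consider $\Theta(m,x,b)$ as a function of one variable at a time.
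\begin{itemize}
\item As a function of $b$, it is the identity if $x=0$. Otherwise it is $j_0$, followed by the perspectivities $V_0\to V_x$ from $z_m$ and $V_x\to V_0$ from $e_1$, followed by $j_0^{-1}$. Its ratio is $1$ by Lemma~\ref{lem:ratio}.
\item As a function of $x$, it has constant value $b$ if $m=0$. Otherwise it is the composite of the perspectivities $\ell\to z_m\vee(0,b)\to V_0$ from $e_2$ and $e_1$, followed by $j_0^{-1}$.
\item As a function of $m$, it has constant value $b$ if $x=0$. Otherwise it is $j_1$, followed by the perspectivities $V_1\to e_1\vee e_2\to V_x$ from $e_0$ and $(0,b)$, followed by $j_x^{-1}$.
\end{itemize}
Each of these projectivities of $\ell$ fixes $e_1$. By Lemma~\ref{lem:affine}, $\Theta$ is in each variable the restriction of an affine map.

Choose an affine basis of $W$ inside $X$. The values of $\Theta$ on triples of basis elements define a map $W^3\to W$ that is affine in each variable. Treating one variable at a time shows that it agrees with $\Theta$ on $X^3$. As $\Theta(0,x,b)=\Theta(m,0,b)=b$, this extension has the form
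\[
\Theta(m,x,b)=mx+b+\tau(m,x,b),
\]
with $mx$ bilinear and $\tau$ trilinear. The ratio in the variable $b$ is $1$, so
\[
Q\bigl(b+\tau(m,x,b)\bigr)=Q(b)\qquad\text{for all }m,x,b\in X.
\]
Adding the same equation for $-m$ gives $Q(\tau(m,x,b))=0$. Hence $\tau=0$.

By construction $1x=x$ and $m1=m$. For non-zero $m\in X$, the map $x\mapsto mx$ multiplies $Q$ by a constant, which must be $Q(m)/Q(1)$. So $|mx|=|m||x|$ on $X\times X$, and on $W\times W$ by approximating coefficients from $F$. Hurwitz's theorem, which needs no assumption of finite dimension~\cite{kaplansky}, says that a non-zero real unital algebra with a multiplicative inner-product norm is $\Reals$, $\Comps$, $\Quats$ or $\Octs$.

Finally, if $T=[0,1]$, then $F=\Reals$. The spanning set $X$ is then a real subspace, so $X=W$.
\end{proof}

From now on we write $K$ for the dense subring $X$ of $\Alg$. It remains to identify the probabilities. We treat rank three separately, because (G2) is not available there.

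\begin{proposition}\label{prop:born}
If $L$ has rank at least four, then the space $E$ in \textup{(G2)} may be taken over a dense division subring $K$ of $\Alg\in\{\Reals,\Comps,\Quats\}$, with conjugation as the involution and with a positive definite form. Every $M=M^{\perp\perp}$ satisfies $M+M^\perp=E$, and the states obey the Born rule. If $T=[0,1]$, then $K=\Alg$.
\end{proposition}

\begin{proof}
Let $h$ be the form, linear in its second variable, and let $*$ be the involution. Choose non-zero pairwise orthogonal vectors $\varepsilon_0,\varepsilon_1,\varepsilon_2$, and put $c=h(\varepsilon_0,\varepsilon_0)$. Replacing $h$ by $c^{-1}h$ and $\lambda^*$ by $c^{-1}\lambda^*c$, we may assume that $c=1$.

Take $e_i=[\varepsilon_i]$ and $e=[\varepsilon_0+\varepsilon_1+\varepsilon_2]$, and identify each scalar $\lambda$ with the point $[\varepsilon_0+\varepsilon_1\lambda]$ of $X$. Then $(x,y)=[\varepsilon_0+\varepsilon_1x+\varepsilon_2y]$, and $\Theta(m,x,b)=mx+b$ in the division ring. By Proposition~\ref{prop:algebra}, the division ring is $K$. It is associative and spans $\Alg$, so $\Alg\neq\Octs$.

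Every linear isomorphism between two-dimensional subspaces of $E$ induces a projectivity. Indeed, for independent $\xi,\eta,\zeta$, the map that fixes $\xi$ and sends $\eta$ to $\zeta$ induces the perspectivity from $[\eta-\zeta]$. Any two ordered independent pairs are connected by finitely many such replacements of one member.

Now let $\xi$ and $\eta$ be non-zero orthogonal vectors, and base their line at $[\eta]$. By the previous paragraph and Lemma~\ref{lem:affine}, the map $\lambda\mapsto[\xi+\eta\lambda]$ extends to a real-linear bijection from $\Alg$ to the vector space of this line. Put $q=Q([\xi+\eta])>0$. By Lemma~\ref{lem:inversion}, $-q^{-1}\in K$, and $\xi-\eta q^{-1}$ is orthogonal to $\xi+\eta$. Thus
\begin{equation}\label{eq:form}
h(\eta,\eta)=q\,h(\xi,\xi),\qquad t([\xi+\eta],[\xi])=\frac1{1+q}.
\end{equation}

Taking $\xi=\varepsilon_0$ shows that $h(\eta,\eta)$ is real and strictly positive for every non-zero $\eta\perp\varepsilon_0$. Taking also $\eta=\varepsilon_1\lambda$ gives $\lambda^*h(\varepsilon_1,\varepsilon_1)\lambda=Q(1)|\lambda|^2$. Hence $h(\varepsilon_1,\varepsilon_1)=Q(1)$ and $\lambda^*=\bar\lambda$. So $h$ is positive definite, and \eqref{eq:form} becomes
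\[
t([\xi+\eta],[\xi])=\frac{\|\xi\|^2}{\|\xi+\eta\|^2}.
\]

Lastly, let $M=M^{\perp\perp}$ and $\zeta\notin M^\perp$. Write $[\zeta]_M=[\xi]$, with $\xi$ scaled so that $\zeta-\xi\perp\xi$. By \eqref{eq:chain}, $\zeta$ is orthogonal to $M\cap\xi^\perp$, which together with $\xi$ spans $M$. So $\zeta-\xi\in M^\perp$. Therefore $M+M^\perp=E$, and $\mu_{[\zeta]}(M)=t([\zeta],[\xi])=\|P_M\zeta\|^2/\|\zeta\|^2$.
\end{proof}

For rank three we recall some properties of $\Pi_3(\Alg)$~\cite[Section~3.4]{baez}. Its points are the idempotents of trace one. They are unit vectors for the inner product $\langle P,R\rangle=\Re\tr(PR)$, and two points are orthogonal exactly when their inner product vanishes. If an entry of $v\in\Alg^3$ equals $1$, then $P_v=vv^*/\|v\|^2$ is a point. The points with non-zero first diagonal entry are the $P_v$ with $v=(1,x,y)$, and these are dense. Because $\Re(ab)=\Re(ba)$ and $\Re((ab)c)=\Re(a(bc))$, expanding the trace gives
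\begin{equation}\label{eq:trace}
\langle P_v,P_w\rangle=\frac{|y-mx-b|^2}{\|v\|^2\|w\|^2}
\qquad\text{for }v=(1,x,y),\ w=(-\bar b,-\bar m,1).
\end{equation}

\begin{proposition}\label{prop:plane}
If $L$ has rank three, then it embeds in $\Pi_3(\Alg)$ with a dense set of points. If $T=[0,1]$, the embedding is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:affine} applied to $j_0$, there are real numbers $r,s>0$ such that $Q(x)=r^2|x|^2$ on $\ell$ and $\rho((0,y),(0,b))=s^2|y-b|^2$ on $V_0$. For an affine point $p=(x,y)$, put $v=(1,rx,sy)$ and $P(p)=P_v$. These matrices are dense among the points of $\Pi_3(\Alg)$, because $K$ is dense in $\Alg$. The filters of $\ell$ and $V_0$ send $p$ to $(x,0)$ and $(0,y)$. So \eqref{eq:chain} and Lemma~\ref{lem:inversion} give
\[
\frac{t(p,e_1)}{t(p,e_0)}=r^2|x|^2,\qquad\frac{t(p,e_2)}{t(p,e_0)}=s^2|y|^2,
\]
and therefore $t(p,e_0)=1/\|v\|^2$.

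Let $U$ be the set of points orthogonal to neither $e_0$ nor $e_2$, that is, the affine points with $y\neq0$. Fix $u\in U$. Its polar does not contain $e_2$, and so has an equation $y=mx+b$. Both $u$ and $e_0$ lie on the polar of $z_m$. By \eqref{eq:chain} and \eqref{eq:pole}, the quotient $t(p,u)/t(p,e_0)$ depends only on the line $p\vee z_m$. We may thus evaluate it at $p_0=(0,y-mx)$. The filter of $V_0$ sends $u$ to the point of $V_0$ orthogonal to $(0,b)$, so
\[
\frac{t(p,u)}{t(p,e_0)}=\frac{t(u,p_0)}{t(p_0,e_0)}
=\frac{\mu_u(V_0)\,d(p_0,(0,b))}{d(p_0,e_2)}.
\]
This is a positive multiple of $\rho(p_0,(0,b))=s^2|y-mx-b|^2$, by a factor independent of $p$. Put $w=(-s\bar b,-sr^{-1}\bar m,1)$. By \eqref{eq:trace}, there is a $\kappa>0$ such that
\[
t(p,u)=\kappa\langle P(p),P_w\rangle\qquad\text{for all affine }p.
\]
Density and $t\leq1$ give $\kappa\leq1$. Taking $p=u$ then forces $\kappa=1$ and $P_w=P(u)$. Hence $P$ preserves transition probabilities on $U$.

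Suppose that $P$ is defined and preserves transition probabilities on a set $S$ of points. For each $p\notin S$ whose polar contains an orthogonal pair from $S$, choose such a pair $p_1,p_2$ and put $P(p)=1-P(p_1)-P(p_2)$. This is a point of $\Pi_3(\Alg)$. The extension still preserves transition probabilities, as one sees by applying
\[
t(p,q)=1-t(p_1,q)-t(p_2,q)
\]
in each variable in turn. The complement of $U$ is the union of two lines, and all lines are infinite. Starting from $S=U$, one extension therefore reaches every point except possibly $e_0$ and $e_2$, and a second reaches those.

The resulting map is injective, and preserves and reflects orthogonality. Sending each line $p^\perp$ to $1-P(p)$ makes it an embedding.

If $T=[0,1]$, then $K=\Alg$, so $P(U)$ is the complement of two lines in $\Pi_3(\Alg)$. Whenever the image contains two orthogonal points, it contains the third point orthogonal to both. The same two extension steps, performed in $\Pi_3(\Alg)$, show that the image is everything.
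\end{proof}

\section{Suprema from joins}\label{sec:limits}

All that now separates $L$ from a standard model is completeness of the scalars. Following~\cite{dh}, we lift an increasing sequence of numbers to a sequential diagram, and read off its supremum from the colimit. In a lattice this colimit is a join. Our states are not assumed to preserve joins of sequences, so we build a second diagram, orthogonal to the first, to bound the colimit from above. For ordered fields, the principle that orthomodularity forces Archimedean scalars to be complete goes back to Gross and Keller~\cite{grosskeller}.

\begin{proposition}\label{prop:suprema}
If $L$ has infinite rank, then $T=[0,1]$.
\end{proposition}

\begin{proof}
Clearly $0,1\in T$. Fix a point $x$ and a real number $r\in(0,1)$. Call $(a,b)$ an \emph{approximation} if $a$ and $b$ are orthogonal finite joins of points and the two errors
\[
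\delta=r-\mu_x(a),\qquad\epsilon=1-r-\mu_x(b)
\]
are strictly positive. The pair $(0,0)$ is an approximation.

Given an approximation, put $c=(a\vee b)^\perp$, so that $\mu_x(c)=\delta+\epsilon>0$. As the rank is infinite, $c$ contains a line through $x_c$. By \eqref{eq:chain} and Corollary~\ref{cor:dense}, the numbers $t(x,y)$ with $y\leq c$ are dense in $[0,\delta+\epsilon]$. Choose a point $y\leq c$ with $\delta/2<t(x,y)<\delta$. Then $(a\vee y,b)$ is an approximation whose first error is less than $\delta/2$. The second error can be reduced in the same way.

Alternating these steps gives approximations $(a_k,b_k)$, increasing in both entries, whose errors tend to zero. Let $a=\bigvee_k a_k$. Then $a_k\leq a\leq b_k^\perp$ for all $k$. States on an orthomodular lattice are monotone, so
\[
\mu_x(a_k)\leq\mu_x(a)\leq1-\mu_x(b_k).
\]
Both bounds tend to $r$. Hence $r=\mu_x(a)=t(x,x_a)\in T$.
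\end{proof}

\section{Characterising the standard models}\label{sec:final}

The last ingredient is the theorem of Amemiya and Araki~\cite{aa}; see also~\cite[Section~34]{mm}. It says that an inner-product space $E$ over $\Reals$, $\Comps$ or $\Quats$ is complete if $M+M^\perp=E$ for every subspace $M=M^{\perp\perp}$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We saw in Section~\ref{sec:axioms} that $\Pi(H)$ satisfies the axioms. Conversely, if $L$ satisfies them and has infinite rank, then $T=[0,1]$ by Proposition~\ref{prop:suprema}. The space $E$ of Proposition~\ref{prop:born} is therefore an inner-product space over $\Reals$, $\Comps$ or $\Quats$ to which the Amemiya--Araki theorem applies. So $E$ is a Hilbert space. The states obey the Born rule, and thus $L\cong\Pi(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $n=3$, the embedding is given by Proposition~\ref{prop:plane}. For $n\geq4$, choose an orthogonal basis $(\varepsilon_i)$ of the space $E$ in Proposition~\ref{prop:born}. The map $\sum_i\varepsilon_i\lambda_i\mapsto(\|\varepsilon_i\|\lambda_i)_i$ from $E$ to $\Alg^n$ preserves inner products and has dense image. Send each subspace of $E$ to the $\Alg$-span of its image. This preserves joins. It also preserves dimensions, orthocomplements and probabilities, because every subspace has an orthogonal basis that extends to one of $E$. So it is an embedding, and it is an isomorphism when $K=\Alg$.

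In both cases, $L\cong\Pi_n(\Alg)$ if $T=[0,1]$, and the converse is clear. By Corollary~\ref{cor:dense}, $T$ is dense in $[0,1]$. Each $r\in(0,1]$ is thus the limit of an increasing sequence in $T$, and a supremum of that sequence in $T$ can only be $r$. Hence $T=[0,1]$ exactly when $T$ has suprema of increasing sequences.
\end{proof}

\appendix

\section{Varying the conditioning axiom}\label{sec:appendix}

Call an irreducible complete atomistic orthomodular lattice with the covering property a \emph{Piron lattice}. In such a lattice, $x_a=a\wedge(a^\perp\vee x)$ is a point whenever $x\not\perp a$. It satisfies $a\wedge x^\perp=a\wedge(x_a)^\perp$, and $(x_a)_b=x_b$ for $b\leq a$~\cite{piron}. We ask what else could take the place of Axiom~\ref{ax:conditioning}.

\subsection{A converse to Gleason's theorem}
By Gleason's theorem~\cite{gleason}, a state on a three-dimensional Hilbert space that takes the value $1$ at a point is determined by that point. This consequence of the theorem is enough to recover the Hilbert space.

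\begin{proposition}
Let $L$ be a Piron lattice of rank at least four, with states $\mu_x$ that satisfy Axiom~\ref{ax:support}. Suppose that, for every plane $\pi$, two states on $[0,\pi]$ are equal whenever they take the value $1$ at the same point. Then Axiom~\ref{ax:conditioning} holds, so Theorems~\ref{thm:infinite} and~\ref{thm:finite} apply.
\end{proposition}

\begin{proof}
Whenever $x\not\perp a$, the element $a$ is the orthogonal join of $x_a$ and $a\wedge x^\perp$, so $\mu_x(a)=t(x,x_a)$. Put $y=x_a$ and let $b\leq a$. If $b\perp x$, then $b\perp y$, and $\mu_x(b)=\mu_y(b)=0$. Otherwise put $u=x_b=y_b$. We must show that
\[
t(x,u)=t(x,y)\,t(y,u).
\]
This is clear if $u=y$. If not, choose a point $w$ orthogonal to $x$, $y$ and $u$, and let $\pi=y\vee u\vee w$. The polar of $y$ in $\pi$ is spanned by $w$ and a point below $a\wedge y^\perp$, and so is orthogonal to $x$. Thus $\mu_x/t(x,y)$ restricts to a state on $[0,\pi]$ with value $1$ at $y$. By hypothesis it agrees there with $\mu_y$.
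\end{proof}

\subsection{States on Keller's space}
A large supply of states is not enough by itself. The example below lifts states from residue fields, a technique due to Keller~\cite{kellermeasures}.

We first recall Keller's space~\cite{keller,grosskuenzi}. Let $k_n=\Rats(Z_1,\dots,Z_n)$, and order $\bigcup_nk_n$ so that $Z_{n+1}$ exceeds every element of $k_n$. Let $k$ be the Cauchy completion of this ordered field, and put $Z_0=1$. The space $E$ consists of the sequences $(\xi_i)_{i\geq0}$ in $k$ for which $\sum\xi_i^2Z_i$ converges, with the form $h(\xi,\eta)=\sum\xi_i\eta_iZ_i$. For a subspace $M$, the conditions $M=M^{\perp\perp}$ and $M+M^\perp=E$ are each equivalent to topological closedness. These subspaces form a Piron lattice of infinite rank. It is not the lattice of a standard model, because its coordinate field has a non-Archimedean ordering.

\begin{proposition}
Keller's lattice has countably additive states $\mu_x$ that satisfy Axiom~\ref{ax:support} and have symmetric transition probabilities. It also has states that satisfy Axiom~\ref{ax:conditioning} and the implication from $x\leq a$ to $\mu_x(a)=1$.
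\end{proposition}

\begin{proof}
Let $O_n$ be the convex hull of $k_n$ in $k$. It is a valuation ring with residue field $k_n$, its value group is freely generated by the values of the $Z_i$ with $i>n$, and $\bigcup_nO_n=k$. Embed $k_n$ in $\Reals$ by sending $Z_1,\dots,Z_n$ to algebraically independent positive numbers. Composing with the residue map gives a ring homomorphism $\varphi_n\colon O_n\to\Reals$.

The Baer--Krull theorem~\cite[Section~2.2]{ep} lifts any ordering of the residue field to an ordering of $k$ for which $O_n$ is convex, with prescribed signs on elements whose values form a basis of the value group modulo $2$. Lift the ordering induced by our embedding so that every $Z_i$ is positive. The new ordering and the original one both induce the valuation topology of $O_n$. Hence $h(\xi,\xi)\geq0$ in the new ordering too. It follows that
\[
\mu^n_{[\xi]}(a)=\varphi_n\!\left(\frac{h(P_a\xi,P_a\xi)}{h(\xi,\xi)}\right)
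\]
lies in $[0,1]$ and defines a state.

These states take the value $1$ when $\xi\in a$, and they satisfy Axiom~\ref{ax:conditioning} because $\varphi_n$ is multiplicative. This proves the second claim. Their transition probabilities are symmetric, since for $a=[\eta]$ the fraction is $h(\xi,\eta)^2/\bigl(h(\xi,\xi)h(\eta,\eta)\bigr)$. They are also countably additive. Indeed, if $a_j$ increases to $a$, then $\bigcup_ja_j$ is dense in $a$, so $P_{a_j}\xi\to P_a\xi$, and $\varphi_n$ is locally constant.

For the first claim, put $\mu_x=\sum_{n\geq1}2^{-n}\mu^n_x$. Symmetry and countable additivity pass to the sum. If $\xi\notin a$, then the fraction for $a^\perp$ is non-zero, and so is a unit of $O_n$ for large $n$. For such $n$ we have $\mu^n_{[\xi]}(a^\perp)>0$. Thus $\mu_{[\xi]}(a)<1$, which proves Axiom~\ref{ax:support}.
\end{proof}

\end{document}
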